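\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bM}{\overline{\mathcal{M}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\FS}{\mathbf{FS}}
\newcommand{\FSop}{\mathbf{FS}^{\mathrm{op}}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Conf}{Conf}

\title[Representation stability for spaces of stable maps]{A short proof of representation stability for spaces of stable maps}
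\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tosteson proved that the $i$th rational homology groups of the Kontsevich spaces $\bM_{g,n}(X,\alpha)$ form an $\FSop$ module whose height is bounded by a quadratic polynomial in $i$, $g$ and $\deg\alpha$. We give a short proof, using fiber powers of the universal curve in place of dual graphs. It yields the bound $i+1$, which is the best possible bound depending only on $i$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex projective variety $X$, a sum of curve classes $\alpha\in \mathrm{N}_1(X)$, and a genus $g$. The symmetric group $\rS_n$ acts on the Kontsevich space $\bM_{g,n}(X,\alpha)$ by relabelling marked points. Tosteson \cite{T} proved a representation stability theorem for the homology of these spaces in a fixed degree, as $n$ grows. We reprove his theorem by a short argument, which also removes the dependence of the bound on $g$ and $\alpha$. Here are the numerical consequences.

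\begin{thm}\label{thm:consequences}
Let $i\in\bbN$.
\begin{enumerate}
\item The series $\sum_n \dim H_i(\bM_{g,n}(X,\alpha),\bbQ)\,t^n$ is a rational function whose poles lie in $\{1,1/2,\dots,1/(i+1)\}$.
\item The series $\sum_n \dim H_i(\bM_{g,n}(X,\alpha),\bbQ)^{\rS_n}\,t^n$ is a rational function whose poles are roots of unity of order at most $i+1$.
\end{enumerate}
\end{thm}

The underlying result concerns the category $\FS$ of finite sets and surjections. Contravariant functors from $\FS$ to $\bbQ$ vector spaces are called $\FSop$ modules. Write $[d]=\{1,\dots,d\}$, and let $\bP_d$ be the $\FSop$ module $S\mapsto\bbQ\FS(S,[d])$.

\begin{defn}
An $\FSop$ module has \emph{height $\le h$} if it can be built from $\bP_0,\dots,\bP_h$ by taking submodules, quotients and extensions finitely many times. Equivalently, it has a finite filtration in which each graded piece is a subquotient of some $\bP_d$ with $d\le h$.
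\end{defn}

Attaching rational curves at marked points makes $S\mapsto H_i(\bM_{g,S}(X,\alpha),\bbQ)$ an $\FSop$ module. We recall this action, which is due to Tosteson, in \S\ref{sec:background}.

\begin{thm}\label{mainthm}
For every $i\in\bbN$, the $\FSop$ module $S\mapsto H_i(\bM_{g,S}(X,\alpha),\bbQ)$ has height $\le i+1$.
\end{thm}

The main theorem of \cite{T} is the same statement with $i+1$ replaced by
\[(13i/2+1)(i+4g+4\deg\alpha+1),\]
so it follows from Theorem \ref{mainthm}. Example \ref{ex:sharp} shows that the height $i+1$ is attained for every $i$.

The proof in \cite{T} extends the one given in \cite{Tcurves} for $X$ a point. (Chen \cite{Chen} has since treated that case by Morse theory, with a weaker range.) It stratifies the Kontsevich space by a poset of decorated graphs, bounds the graphs that contribute by counting their free half-edges, and resolves the locus of curves with only rational components using independence complexes of matroids. We need none of these steps. Instead we map the space of $n$-pointed stable maps to the $n$th fiber power of one fixed universal curve. The fibers of this map are products of spaces $\bM_{0,m}$, so loops in dual graphs never have to be considered. We then stratify the fiber power by the number $k$ of distinct coordinates. The contribution of the $k$th stratum to the term $E_2^{p,q}$ of the Leray spectral sequence has height $\le q/2+k$, and it vanishes unless $k\le p+q/2+1$. Together these give the bound $p+q+1$.

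From \cite{Tcurves,T} we keep the idea of combining a genus $0$ estimate with the vanishing, in low degrees, of the compactly supported cohomology of configuration spaces of punctured curves. Proposition \ref{prop:closure} is essentially due to Proudfoot--Young \cite{PY}. Comparing a space of marked points with a Cartesian or fiber power is a familiar method for smooth varieties and families; see \cite{FM,Totaro,Petersen}. Our genus $0$ argument indexes monomials by maps to a fixed finite set, as Proudfoot--Ramos \cite{PR} do for resonance arrangements. Its conclusion is an $\FSop$ version of a bound of Faber--Pandharipande \cite{FP}: the Young diagrams occurring in $H^{2r}(\bM_{0,n})$ have at most $r+1$ rows. Sam had earlier used a presentation of $H^*(\bM_{0,n})$ to prove a finite generation statement, as reported in \cite{Tcurves}.

\subsection{Notation and Conventions}
Coefficients are in $\bbQ$. We take $\bM_{g,S}(X,\alpha)$ to be the moduli stack, which is a proper Deligne--Mumford stack \cite{BM} with the same rational homology as its coarse space. Sheaves are sheaves of $\bbQ$ vector spaces in the analytic topology. Fibers and stalks are taken along morphisms from $\operatorname{Spec}\bbC$, so they are not divided by automorphism groups.

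We use the standard formalism of sheaf cohomology: proper base change, Leray spectral sequences, the long exact sequence in $H^*_c$ of a closed substack, and transfer for finite \'etale covers. We also use the basic properties of forgetful and gluing maps \cite{BM,ACG}, and Keel's theorem, which is stated in \S\ref{sec:genus0}. No result of \cite{T} or \cite{Tcurves} is assumed.

\section{Preliminaries on $\FSop$ modules and the gluing action}\label{sec:background}

There are no surjections between the empty set and a nonempty set. Hence the value of an $\FSop$ module at $\emptyset$ splits off as a sum of copies of $\bP_0$, and for the module of Theorem \ref{mainthm} this sum is finite. We discard it: from now on $S$ and $T$ are \emph{nonempty} finite sets, and modules are defined on such sets only.

Cohomology gives covariant functors on $\FS$, which we call $\FS$ modules. We say that an $\FS$ module has height $\le h$ if it is the linear dual of an $\FSop$ module of height $\le h$. Such modules have finite dimensional values, and they too are closed under subquotients and extensions.

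\subsection{Shifts and convolutions}
The \emph{shift} of an $\FS$ module $N$ is $(\Sigma N)_S=N_{S\sqcup\{\circ\}}$. The \emph{convolution} of $\FS$ modules $N^1,\dots,N^k$ is
\[(N^1\circledast\dots\circledast N^k)_S=\bigoplus_{\phi\in\FS(S,[k])}\ \bigotimes_{j=1}^k N^j_{\phi^{-1}(j)}.\]
A surjection $f:S\to T$ maps the summand of $\phi$ to the summand of $\phi'$ if $\phi=\phi'f$, and kills it if $\phi$ does not factor through $f$. The same formula defines the convolution of $\FS$ modules with values in sheaves.

\begin{prop}\label{prop:closure}
If $N$ has height $\le h$, then so does $\Sigma N$. If $N^j$ has height $\le h_j$ for each $j$, then $N^1\circledast\dots\circledast N^k$ has height $\le h_1+\dots+h_k$.
\end{prop}
\begin{proof}
Both operations are exact in each variable, so it is enough to treat the duals $\bP_d^\vee$ with $d\ge1$. Sorting surjections $S\sqcup\{\circ\}\to[d]$ by the images of $\circ$ and of $S$ gives $\Sigma\bP_d^\vee\cong(\bP_d^\vee\oplus\bP_{d-1}^\vee)^{\oplus d}$. Sorting surjections $S\to[d_1]\sqcup\dots\sqcup[d_k]$ by the induced map to $[k]$ gives $\bP_{d_1}^\vee\circledast\dots\circledast\bP_{d_k}^\vee\cong\bP^\vee_{d_1+\dots+d_k}$.
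\end{proof}

\subsection{Gluing maps}
Let $W_S=\bM_{0,S\sqcup\{*\}}$ if $|S|\ge2$, and let $W_S$ be a point if $|S|=1$. A surjection $f:S\to T$ and a point $u\in\prod_{t\in T}W_{f^{-1}(t)}$ determine a \emph{gluing map}
\[\gamma_{f,u}:\bM_{g,T}(X,\alpha)\to\bM_{g,S}(X,\alpha).\]
It attaches the point $*$ of the curve $u_t$ to the point marked $t$, and extends the map to $X$ by a constant on $u_t$. If $|f^{-1}(t)|=1$, it only relabels the point marked $t$.

A composite of gluing maps is a gluing map for the composite surjection. Since $u$ varies in a connected variety, the effect of $\gamma_{f,u}$ on homology depends only on $f$. This defines the $\FSop$ module of Theorem \ref{mainthm}. (In \cite{T} the curves $u_t$ are taken to have trivalent dual graphs.) In the same way we obtain $\FSop$ modules $H_i(W_S)$ and $H_i(\cM_S)$, where
\[\cM_S:=\bM_{g,[3]\sqcup S}(X,\alpha).\]
The three extra points allow us to forget all of $S$, even when $\alpha=0$ and $g\le1$.

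\begin{prop}\label{prop:threepoints}
The module $S\mapsto H_i(\bM_{g,S}(X,\alpha))$ is a subquotient of $S\mapsto H_i(\cM_S)$.
\end{prop}
\begin{proof}
If $\bM_{g,T}(X,\alpha)$ is nonempty and $S$ surjects onto $T$, then $\bM_{g,S}(X,\alpha)$ is nonempty. So the groups $H_i(\cM_S)$ for which $\bM_{g,S}(X,\alpha)\neq\emptyset$ form a submodule. For these $S$ the forgetful map $\cM_S\to\bM_{g,S}(X,\alpha)$ is defined and commutes with gluing maps. It is surjective on homology, because any gluing map for a retraction $[3]\sqcup S\to S$ is a section of it.
\end{proof}

\section{Fiber powers of the universal curve}\label{sec:powers}

Let $\cB=\bM_{g,3}(X,\alpha)$, let $\cC\to\cB$ be the universal curve, and let $\cC^S$ be its fiber power over $\cB$. A point of $\cC^S$ consists of a $3$-pointed stable map $C\to X$ and an arbitrary function $x:S\to C$. We call a point of $C$ \emph{special} if it is a node or one of the three marked points, and \emph{ordinary} otherwise.

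The morphism that forgets one marked point and stabilizes is the universal curve \cite[\S4]{BM}. In particular $\cM_{\{s\}}=\cC$, and the forgetful maps $\cM_S\to\cM_{\{s\}}$ for $s\in S$ define a morphism
\[\rho_S:\cM_S\to\cC^S.\]
It is representable and proper, since its source and target are representable and proper over $\cB$. A surjection $f:S\to T$ gives a closed embedding $\delta_f:\cC^T\to\cC^S$, $x\mapsto xf$, and we have $\rho_S\gamma_{f,u}=\delta_f\rho_T$.

\subsection{Fibers}

\begin{prop}\label{prop:fibers}
The fiber of $\rho_S$ over $x:S\to C$ is homeomorphic to
\[\prod_{y\in x(S)\text{ ordinary}}W_{x^{-1}(y)}\ \times\prod_{y\in x(S)\text{ special}}W_{x^{-1}(y)\sqcup\{\circ\}}.\]
The projection to the factor of $y$ is given by forgetting the points of $S-x^{-1}(y)$, and gluing maps act factor by factor.
\end{prop}
\begin{proof}
A point of the fiber is a stable map with source $C'$, together with a stabilization map $c:C'\to C$ taking the point marked $s$ to $x(s)$. For $y\in C$, the preimage $c^{-1}(y)$ is either a point or a tree of rational curves on which the map to $X$ is constant. Such a tree carries the points marked by $x^{-1}(y)$. If $y$ is ordinary, it has one more distinguished point $*$, where it is attached. If $y$ is special, it has two more, $*$ and $\circ$: either two attaching points, which we label by ordering the branches at $y$, or an attaching point and a point marked by $[3]$.

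Stability of $C'\to X$ means exactly that these pointed trees are stable. So there is no tree over $y$ if $y\notin x(S)$, or if $y$ is ordinary and $|x^{-1}(y)|=1$. In all other cases there must be one, because the marked points of $C'$ are smooth and distinct. Conversely, any choice of stable trees can be inserted into $C$. Insertion is therefore a bijective morphism from the product to the fiber, and it is a homeomorphism because both are compact Hausdorff. The last two assertions are immediate from this description.
\end{proof}

Put $\cH^q_S=R^q\rho_{S*}\bbQ$. The gluing map $\gamma_{f,u}$ induces a map $\delta_f^*\cH^q_S\to\cH^q_T$. This map is independent of $u$, since on stalks different choices of $u$ give homotopic maps of fibers.

\begin{defn}
Let $\cA^q_S$ be the restriction of $\cH^q_S$ to the small diagonal $\cC\subseteq\cC^S$, so that $\cA^q$ is an $\FS$ module with values in sheaves on $\cC$. Let $A^q$ be the $\FS$ module $S\mapsto H^q(W_S)$.
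\end{defn}

\begin{prop}\label{prop:constant}
We have $\cA^0_S=\bbQ$. On the open locus of ordinary points of $\cC$, the module $\cA^q$ is constant with value $A^q$. On a finite \'etale cover of the closed locus of special points, it is constant with value $\Sigma A^q$.
\end{prop}
\begin{proof}
The first claim holds because the fibers of $\rho_S$ are connected. Let $Y$ be the ordinary locus. Inserting a tree at the tautological point of the universal curve over $Y$ gives a morphism $Y\times W_S\to Y\times_{\cC^S}\cM_S$ over $Y$. It commutes with gluing maps, and it is a homeomorphism on fibers by Proposition \ref{prop:fibers}. Proper base change gives the second claim. For the third, use the same argument with $W_{S\sqcup\{\circ\}}$, taking $Y$ to be the disjoint union of the three marked sections and the double cover of the locus of nodes that orders the two branches.
\end{proof}

\subsection{Stratification by the number of points}
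For $k\ge1$, let $U_k\subseteq\cC^{[k]}$ be the open locus where the $k$ coordinates are distinct. They are allowed to be special. Let $\pr_j:U_k\to\cC$ be the $j$th coordinate. For $\bq=(q_1,\dots,q_k)\in\bbN^k$, put $|\bq|=\sum_j q_j$ and
\[\cA^{\bq}:=\pr_1^*\cA^{q_1}\circledast\dots\circledast\pr_k^*\cA^{q_k}.\]
The stack $U_k$ does not depend on $S$, and $H^p_c(U_k,\cA^\bq)$ is an $\FS$ module through its coefficients.

\begin{prop}\label{prop:filtration}
The $\FS$ module $S\mapsto H^i(\cM_S)$ has a filtration, finite for each $S$, with one graded piece for each $0\le p\le i$ and $k\ge1$. This piece is a subquotient of
\[\bigoplus_{\bq\in\bbN^k,\ |\bq|=i-p}H^p_c(U_k,\cA^\bq).\]
\end{prop}
\begin{proof}
Gluing maps act on the Leray spectral sequences of the maps $\rho_S$. Hence $H^i(\cM_S)$ has a filtration whose graded pieces are subquotients of the $\FS$ modules $H^p(\cC^S,\cH^q_S)$ with $p+q=i$.

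Let $Z_k(S)\subseteq\cC^S$ be the locus where $|x(S)|=k$. The unions $\bigcup_{l\le k}Z_l(S)$ are closed, and $\delta_f^{-1}Z_k(S)=Z_k(T)$. So the kernels of restriction to these unions filter $H^p(\cC^S,\cH^q_S)$ by submodules. By the long exact sequence, the $k$th graded piece is a subquotient of $H^p_c(Z_k(S),\cH^q_S)$.

The locus $Z_k(S)$ is a disjoint union of open and closed parts, one for each partition of $S$ into $k$ blocks. For a surjection $\phi:S\to[k]$, the map $\delta_\phi$ identifies $U_k$ with the part indexed by the fibers of $\phi$. Pullback thus gives an injection
\[H^p_c(Z_k(S),\cH^q_S)\hookrightarrow H^p_c\Big(U_k,\bigoplus_{\phi\in\FS(S,[k])}\delta_\phi^*\cH^q_S\Big).\]
If $\FS$ acts on the summands by the same rule as in a convolution, this is a map of $\FS$ modules, because $\delta_f\delta_{\phi'}=\delta_{\phi'f}$.

Finally, pullback along the forgetful maps $\cM_S\to\cM_{\phi^{-1}(j)}$, followed by cup product, defines a map of sheaves on $U_k$
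\[\bigoplus_{|\bq|=q}\ \bigotimes_{j=1}^k\pr_j^*\cA^{q_j}_{\phi^{-1}(j)}\longrightarrow\delta_\phi^*\cH^q_S.\]
By Proposition \ref{prop:fibers}, on each stalk this map is the K\"unneth isomorphism and commutes with gluing maps. Summing over $\phi$ identifies $\bigoplus_\phi\delta_\phi^*\cH^q_S$ with $\bigoplus_{|\bq|=q}\cA^\bq_S$.
\end{proof}

The next statement will bound the values of $k$ that contribute.

\begin{prop}\label{prop:vanishing}
Let $1\le l\le k$, let $\pi:U_k\to U_l$ be the projection to $l$ of the coordinates, and let $\cG$ be a sheaf on $U_l$. Then $H^p_c(U_k,\pi^*\cG)=0$ for $p<k-l$.
\end{prop}
\begin{proof}
Each fiber of $\pi$ is an ordered configuration space $\Conf_{k-l}(V)$, where $V$ is a connected nodal curve with $l\ge1$ points removed. No connected component of $V$ is compact, so $H^0_c(V)=0$.

We claim that $H^b_c(\Conf_m(V))=0$ for $b<m$. This is vacuous for $m=0$. For $m\ge1$, the complement of $\Conf_m(V)$ in $\Conf_{m-1}(V)\times V$ consists of $m-1$ disjoint closed copies of $\Conf_{m-1}(V)$. So there is an exact sequence
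\[H^{b-1}_c(\Conf_{m-1}(V))^{\oplus(m-1)}\to H^b_c(\Conf_m(V))\to H^b_c(\Conf_{m-1}(V)\times V).\]
For $b<m$ the outer terms vanish by induction and the K\"unneth formula, which proves the claim.

Since $\pi^*\cG$ is constant on the fibers of $\pi$, base change gives $R^b\pi_!\pi^*\cG=0$ for $b<k-l$. The Leray spectral sequence with compact supports finishes the proof.
\end{proof}

\section{Height in genus $0$}\label{sec:genus0}

The boundary divisors of $W_S$ are indexed by the subsets $I\subsetneq S$ with $|I|\ge2$. The divisor of $I$ consists of the curves with a node separating $I$ from the other marked points. Write $D_I\in H^2(W_S)$ for its class. Two of these divisors meet only if their subsets are nested or disjoint. Keel's theorem \cite{Keel} states, in particular, that the classes $D_I$ generate the ring $H^*(W_S)$.

\begin{prop}\label{prop:genuszero}
The module $A^q$ is zero for odd $q$, and $A^{2r}$ has height $\le r+1$.
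\end{prop}
\begin{proof}
The first claim is part of Keel's theorem. For the second, we extend the notation $D_I$ to all subsets in the customary way: $D_\emptyset=D_S=0$, and if $|S|\ge2$ then $D_{\{s\}}=-\psi_s$, where $\psi_s$ is the first Chern class of the cotangent line at $s$. For a surjection $f:S\to T$ we then have
\begin{equation}\label{eq:pullback}
\gamma_{f,u}^*D_I=\begin{cases}D_J&\text{if }I=f^{-1}(J)\text{ for some }J\subseteq T,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, this rule is compatible with composition, and is clear if $f$ is bijective or $|T|=1$. So we may assume that $|T|\ge2$ and that $f$ only merges two elements $a,b$ into an element $c$. Then $\gamma_{f,u}$ is the inclusion of the divisor of $\{a,b\}$, and \eqref{eq:pullback} lists the usual restriction formulas \cite[Chapter XVII]{ACG}. Namely, the normal bundle of this divisor has class $-\psi_c$. The divisor of any other $I$ misses it if $I$ contains exactly one of $a,b$, and otherwise meets it transversally in the divisor of $f(I)$. The classes $\psi_a,\psi_b$ restrict to zero, and every other $\psi_s$ restricts to $\psi_{f(s)}$.

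Given a function $\phi=(\phi_1,\dots,\phi_r):S\to\{0,1\}^r$, put $I_j=\phi_j^{-1}(1)$ and $D_\phi=D_{I_1}\cdots D_{I_r}$. Sorting such functions by their image $E$, we obtain a map
\[H_{2r}(W_S)\to\bigoplus_{E\subseteq\{0,1\}^r}\bbQ\FS(S,E),\qquad z\mapsto\sum_\phi\langle D_\phi,z\rangle\,\phi.\]
It is a map of $\FSop$ modules by \eqref{eq:pullback}, and it is injective by Keel's theorem.

If $D_\phi\ne0$, then any two of the sets $I_j$ are nested or disjoint (a condition that is automatic when one of them is a singleton). In that case $\phi(s)$ is determined by the smallest $I_j$ containing $s$, and is zero if there is none. Thus $\phi$ takes at most $r+1$ values, and our injection lands in a finite sum of modules $\bP_d$ with $d\le r+1$.
\end{proof}

\section{The height of $H_i(\bM_{g,n}(X,\alpha))$}

It remains to estimate the modules that appear in Proposition \ref{prop:filtration}.

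\begin{prop}\label{prop:estimate}
Let $\bq\in\bbN^k$ and $q=|\bq|$, and suppose that the $\FS$ module $N=H^p_c(U_k,\cA^\bq)$ is nonzero. Then $k\le p+q/2+1$, and $N$ has height $\le q/2+k$.
\end{prop}
\begin{proof}
By Propositions \ref{prop:constant} and \ref{prop:genuszero}, every $q_j$ is even. So the nonempty set $J=\{1\}\cup\{j:q_j>0\}$ has at most $q/2+1$ elements. Since the sheaves $\cA^0_T$ are constant, $\cA^\bq_S$ is pulled back along the projection to the coordinates in $J$. Proposition \ref{prop:vanishing} gives $k\le p+|J|\le p+q/2+1$.

Next divide $U_k$ into $2^k$ locally closed strata $Y$, according to which coordinates are special. By the long exact sequences, it is enough to bound the height of each $H^p_c(Y,\cA^\bq)$. By Proposition \ref{prop:constant}, $Y$ has a finite \'etale cover $\widetilde Y$ on which $\cA^\bq$ is constant with value $N^1\circledast\dots\circledast N^k$, where each $N^j$ is $A^{q_j}$ or $\Sigma A^{q_j}$. By transfer, pullback is an injection of $\FS$ modules
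\[H^p_c(Y,\cA^\bq)\hookrightarrow H^p_c(\widetilde Y,\bbQ)\otimes(N^1\circledast\dots\circledast N^k).\]
The vector space $H^p_c(\widetilde Y,\bbQ)$ is finite dimensional, since $\widetilde Y$ is of finite type. The convolution has height $\le\sum_j(q_j/2+1)=q/2+k$ by Propositions \ref{prop:closure} and \ref{prop:genuszero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Consider the filtration of $S\mapsto H^i(\cM_S)$ from Proposition \ref{prop:filtration}, and write $q=i-p$. By Proposition \ref{prop:estimate}, only the finitely many graded pieces with $k\le p+q/2+1$ can be nonzero, and each of these has height at most
\[q/2+k\le p+q+1=i+1.\]
Therefore $S\mapsto H_i(\cM_S)$ has height $\le i+1$, and Proposition \ref{prop:threepoints} gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:consequences}]
Both series are additive in short exact sequences. By Theorem \ref{mainthm}, it therefore suffices to consider a subquotient $M$ of $\bP_d$ with $d\le i+1$. For such a module, $\sum_n\dim M_{[n]}\,t^n$ is rational with poles in $\{1/j:1\le j\le d\}$ by Sam--Snowden \cite[Corollary 8.1.4]{SS}; see also \cite[Theorem 4.1]{PY}. The series $\sum_n\dim M_{[n]}^{\rS_n}\,t^n$ is rational with poles at roots of unity of order $\le d$ by \cite[Theorems 1.2 and 1.17]{Tcat}.
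\end{proof}

\begin{ex}\label{ex:sharp}
Let $X$ be a smooth curve of genus $g\ge1$, and let $\alpha=[X]$. The evaluation map $\bM_{g,n}(X,\alpha)\to X^n$ is a proper surjection onto a smooth projective variety, so it is injective on rational cohomology. The $n$ pullbacks of a nonzero class in $H^1(X)$ generate an exterior algebra $\bigwedge^*\bbQ^n\subseteq H^*(X^n)$. For $n=i+1$, its degree $i$ part contains the sign representation of $\rS_{i+1}$. This representation does not occur in $\bP_d([i+1])$ for $d\le i$, because every basis vector is fixed by a transposition. Hence $S\mapsto H_i(\bM_{g,S}(X,\alpha))$ does not have height $\le i$.
\end{ex}

\end{document}
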